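\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\mol}{\mathrm{mol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of $H^p=L^p$]{A short proof of $H^p=L^p$ under generalized sub-Gaussian heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator on a non-compact doubling space, whose semigroup satisfies $L^{p_0}-L^{p_0'}$ off-diagonal estimates with one scaling at small times and another at large times. L.~Chen proved that the associated square function Hardy space $H^p$ equals $L^p$ for $p_0<p<p_0'$. We give a short, self-contained proof, in which a summation by parts replaces the Calder\'on--Zygmund decomposition and the holomorphic functional calculus. Our one preliminary lemma also shortens the proof of the molecular characterization of $H^1$.
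\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The description of Hardy spaces by conical square functions goes back to the classical real variable theory \cite{FS72,CMS85}. When the Laplacian is replaced by another operator, the square function still defines a scale of spaces $H^p$, and one has to decide for which $p$ these are Lebesgue spaces.

In \cite{AMR08}, Auscher, McIntosh and Russ constructed this scale on doubling manifolds and identified it with $L^p$, $1<p<\infty$, under Gaussian bounds. In \cite{HLMMY11}, Hofmann, Lu, Mitrea, Mitrea and Yan treated self-adjoint operators with Davies--Gaffney estimates on doubling spaces. Kunstmann and Uhl \cite{KU15} allowed off-diagonal estimates of any order $m\ge2$. Motivated by fractal manifolds, Chen \cite{Ch} allowed different orders at small and large scales. She proved that $H^1$ has a molecular description, and that $H^p=L^p$ for $p_0<p<p_0'$ under $L^{p_0}-L^{p_0'}$ off-diagonal estimates. The latter theorem is our main subject.

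Its difficult part is the weak type $(p_0,p_0)$ of the square function. The established method \cite{DM99,BK03,Au07,AHM12} takes a Calder\'on--Zygmund decomposition and creates cancellation in each bad function by means of the semigroup. In \cite{Ch} this leads to operators $(I-e^{-\rho(r_i)L})^N$, contour integrals, two duality arguments and a reverse doubling inequality. The range $p>2$ is then deduced from separate results on vertical square functions. Calder\'on--Zygmund decompositions are still used in recent work such as \cite{HH26}. The obstacle and entropy methods of \cite{OSS26,LLL26} avoid them for other operators, but they rely on positivity of the semigroup, which is not assumed here.

We argue as follows. Let $\delta$ be the distance to the set where the maximal function of $f$ is at most $\lambda$. At scale $t$ we cut $f$ along $\delta\simeq t$. The part where $\delta$ is large is handled by decay alone. For the other part, the integrand of the square function is dominated by the time derivative of the quadratic form of the semigroup, so the sum over scales telescopes. Each layer $\{\delta\simeq2^n\}$ leaves one term, bounded by $\lambda^2$ times its measure. No cancellation has to be created.

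The models for this argument are Burkholder's summation by parts for a stopped martingale square function \cite{Bu73} and the integration over saw-tooth regions of Fefferman and Stein \cite{FS72}. For $p>2$ we use a weighted inequality of the type found in \cite{CWW85,CW87} and, for operators, in \cite{GY11}. The duality step is the usual one.

In Section 2 we turn the off-diagonal hypothesis into a pointwise inequality between averages. In Section 3 we use it to identify the two $H^1$ spaces. In Section 4, which is independent of Section 3, we prove that $H^p=L^p$. The only outside results used are the spectral theorem, the maximal and differentiation theorems, and Marcinkiewicz interpolation. We do not revisit the counterexamples or the application to Riesz transforms in \cite{Ch}.

\medskip
\noindent\textbf{Notation.} We write $u\lesssim v$ if $u\le Cv$, where $C$ depends only on the constants in the hypotheses and on fixed exponents, and $u\simeq v$ if also $v\lesssim u$. Balls are open, and $V(x,r)=\mu(B(x,r))$. For a ball $B$, put $C_1(B)=4B$ and $C_i(B)=2^{i+1}B\setminus2^iB$ for $i\ge2$.

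\subsection{The setting}
Let $(M,d)$ be a metric space with a Borel measure $\mu$, positive and finite on balls, which is doubling. Thus, for some $\nu>0$,
\begin{equation}\label{D}\tag{$D$}
V(x,s)\lesssim(s/t)^\nu V(x,t),\qquad x\in M,\quad s\ge t>0.
\end{equation}
As in \cite{Ch}, a non-compact space is understood to be unbounded; this is automatic if $M$ is complete. An unbounded space has infinite measure. Indeed, fix $x_0$. The balls $B(x,d(x,x_0)/2)$ with $d(x,x_0)\ge1$ have measure $\gtrsim V(x_0,1)$, and one can choose infinitely many disjoint ones.

Fix $1<\beta_1\le\beta_2$. Let $\beta(t)=\beta_1$ for $t<1$ and $\beta(t)=\beta_2$ for $t\ge1$, and put $\rho(t)=t^{\beta(t)}$. Then
\begin{equation}\label{rho}
\beta_1\le\frac{t\rho'(t)}{\rho(t)}\le\beta_2\quad(t\ne1),\qquad
\frac{\rho(s)}{\rho(t)}\ge\Big(\frac st\Big)^{\beta_1}\quad(s\ge t).
\end{equation}
Let $L$ be a non-negative self-adjoint operator on $L^2(M)$, and set
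\[
P_t=e^{-\rho(t)L},\qquad Q_t^{(k)}=(\rho(t)L)^kP_t,\qquad Q_t=Q_t^{(1)}.
\]
For $1\le q\le2$, the off-diagonal hypothesis is that, for all $x,y\in M$ and $t>0$,
\begin{equation}\label{DG}\tag{$DG_\rho^q$}
\|\one_{B(x,t)}P_t\one_{B(y,t)}\|_{q\to q'}\lesssim V(x,t)^{\frac1{q'}-\frac1q}
\exp\Big(-c\Big(\frac{d(x,y)}t\Big)^{\frac{\beta(t)}{\beta(t)-1}}\Big).
\end{equation}
We shall only use this bound with the larger factor $e^{-cd(x,y)/t}$.

\subsection{Definitions}
For $1\le q<\infty$ let
\[
A_{q,t}f(x)=\Big(\frac1{V(x,t)}\int_{B(x,t)}|f|^q\,d\mu\Big)^{1/q},
\]
and let $A_{\infty,t}f(x)$ be the essential supremum of $|f|$ on $B(x,t)$. The conical square function, denoted by $S_h^\rho$ in \cite{Ch}, is
\[
Sf(x)=\Big(\int_0^\infty\big(A_{2,t}Q_tf(x)\big)^2\,\frac{dt}t\Big)^{1/2}.
\]

\begin{defn}
Let $H^2(M)$ be the closure of the range of $L$ in $L^2(M)$. For $1\le p<\infty$, $H^p_{L,S}(M)$ is the completion of $\{f\in H^2(M):Sf\in L^p\}$ for the norm $\|Sf\|_p$.
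\end{defn}

\begin{defn}
Fix $\varepsilon>0$ and an integer $K>\nu/(2\beta_1)$. A \emph{molecule} is a function $a=L^Kb$, $b\in\mathcal D(L^K)$, such that for some ball $B$ of radius $r$,
\[
\|(\rho(r)L)^kb\|_{L^2(C_i(B))}\le\rho(r)^K2^{-i\varepsilon}\mu(2^iB)^{-1/2},\qquad 0\le k\le K,\quad i\ge1.
\]
The space $\mathbb H^1_{L,\mol}(M)$ consists of the $L^2$-convergent sums $\sum\lambda_na_n$ of molecules with $\sum|\lambda_n|<\infty$, normed by the infimum of $\sum|\lambda_n|$. Its completion is $H^1_{L,\mol}(M)$.
\end{defn}

\subsection{Main results}
The following statements are Theorems 1.5 and 1.6 and Corollary 1.7 of \cite{Ch}.

\begin{thm}\label{thm:H1}
Assume \eqref{D} and $(DG_\rho^2)$. Then $H^1_{L,\mol}(M)=H^1_{L,S}(M)$, with equivalent norms.
\end{thm}

\begin{thm}[Main theorem]\label{thm:main}
Let $M$ be non-compact and $1\le p_0<2$. Assume \eqref{D} and $(DG_\rho^{p_0})$. Then $H^p_{L,S}(M)=L^p(M)$, with equivalent norms, for $p_0<p<p_0'$.
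\end{thm}

A pointwise bound on the kernel of $P_t$ by $V(x,t)^{-1}$ times the exponential in \eqref{DG} gives $(DG_\rho^q)$ for $q=1$ and $q=2$, by H\"older's inequality and \eqref{D}. Hence:

\begin{cor}
If $M$ is non-compact and doubling and this pointwise bound holds, then $H^1_{L,\mol}(M)=H^1_{L,S}(M)$, and $H^p_{L,S}(M)=L^p(M)$ for $1<p<\infty$.
\end{cor}

\section{Preliminaries}

\subsection{Averages and spectral theory}
Let $\cM$ be the uncentred maximal operator and $\cM_qf=(\cM|f|^q)^{1/q}$. The sets $\{\cM f>\lambda\}$ are open. The operator $\cM$ is of weak type $(1,1)$ and bounded on $L^p$ for $p>1$, and $|f|\le\cM_qf$ almost everywhere \cite[Chapters 1 and 2]{He01}.

By \eqref{D}, $A_{q,t}f\lesssim A_{q,s}f$ for $t\le s\le8t$, and $V(x,t)\simeq V(y,t)$ for $d(x,y)<t$. Fubini's theorem therefore gives
\begin{equation}\label{Fub}
\int_M(A_{1,t}u)\,w\,d\mu\simeq\int_Mu\,A_{1,t}w\,d\mu,\qquad u,w\ge0.
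\end{equation}
In particular, for $q<\infty$ and measurable $X\subset M$,
\begin{equation}\label{Fub2}
\|A_{q,t}u\|_q\simeq\|u\|_q,\qquad
\int_X|u|^2\,d\mu\lesssim\int_{\{d(\cdot,X)<t\}}(A_{2,t}u)^2\,d\mu.
\end{equation}

Let $k\ge1$ and $c_k=\int_0^\infty z^ke^{-2z}dz$. The spectral theorem and \eqref{rho} give, for $g\in L^2$ and $f\in H^2(M)$,
\begin{equation}\label{spec}
\int_0^\infty\|Q_t^{(k)}g\|_2^2\,\frac{dt}t\lesssim\|g\|_2^2,\qquad
\int_0^\infty\ip{Q_tf}{Q_t^{(k)}g}\,\frac{d\rho(t)}{\rho(t)}=c_k\ip fg.
\end{equation}
Here $d\rho(t)/\rho(t)\simeq dt/t$. By \eqref{Fub2} and \eqref{spec}, the sublinear operator $S$ is bounded on $L^2$.

\subsection{A pointwise form of the off-diagonal estimates}
The time derivatives of the semigroup are usually estimated through complex times. Finite differences, as in the Landau--Kolmogorov inequality, are enough for us.

\begin{lem}\label{lem:pt}
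Assume \eqref{D} and \eqref{DG} with $1\le q\le2$. Let $N>0$ and let $k\ge0$ be an integer. For $f\in L^2$, $x\in M$ and $t>0$,
\[
A_{q',t}P_tf(x)+A_{2,t}Q_t^{(k)}f(x)\lesssim\int_t^\infty\Big(\frac ts\Big)^NA_{q,s}f(x)\,\frac{ds}s.
\]
\end{lem}

\begin{proof}
We first show that, if $u\in L^2$ is supported in $B(y,t)$, then
\begin{equation}\label{ball}
A_{q',t}P_tu(x)+A_{2,t}Q_t^{(k)}u(x)\lesssim e^{-c'd(x,y)/t}\,V(x,t)^{-1/q}\|u\|_q.
\end{equation}
For the first term this is the hypothesis. For the second, put $\tau=\rho(t)$ and $\alpha=\frac1q-\frac12$, and normalize $\|u\|_q=1$. The hypothesis gives
\[
\|e^{-\tau L/2}u\|_2^2=\ip{P_tu}u\lesssim V(y,t)^{-2\alpha}.
\]
For $z\ge0$ and $0<h\le1$ we have $|z^k-h^{-k}(1-e^{-hz})^k|\le khz^{k+1}$. By the spectral theorem,
\[
\big\|Q_t^{(k)}u-h^{-k}(I-e^{-h\tau L})^kP_tu\big\|_2\lesssim h\|e^{-\tau L/2}u\|_2\lesssim hV(y,t)^{-\alpha}.
\]
The binomial formula expands $(I-e^{-h\tau L})^kP_t$ into operators $P_s$ with $\tau\le\rho(s)\le(k+1)\tau$, so that $t\le s\le(k+1)t$. We apply \eqref{DG} at radius $s$ and H\"older's inequality to each of them, and obtain
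\[
\|Q_t^{(k)}u\|_{L^2(B(x,t))}\lesssim h^{-k}e^{-\frac{cd(x,y)}{(k+1)t}}V(x,t)^{-\alpha}+hV(y,t)^{-\alpha}.
\]
Choose $h=\exp\big(-\frac{cd(x,y)}{(k+1)^2t}\big)$. Since $V(x,t)\lesssim(1+d(x,y)/t)^\nu V(y,t)$, this proves \eqref{ball}.

Now take a maximal $t$-separated set $(y_i)$ and a measurable partition of $M$ into sets $U_i\subset B(y_i,t)$. By \eqref{D}, the ball $B(x,2^jt)$, $j\ge0$, contains $\lesssim2^{j\nu}$ of the points $y_i$, and for each of them
\[
V(x,t)^{-1/q}\|f\one_{U_i}\|_q\lesssim2^{j\nu}A_{q,2^{j+1}t}f(x).
\]
Apply \eqref{ball} to each $f\one_{U_i}$, and group the $y_i$ by the least such $j$. The left side in the lemma is then
$\lesssim\sum_{j\ge0}4^{j\nu}e^{-c'2^{j-1}}A_{q,2^{j+1}t}f(x)$.
The $j$-th term is dominated by the part $2^{j+1}t<s<2^{j+2}t$ of the stated integral.
\end{proof}

\section{Molecular decomposition of $H^1$}

We prove Theorem \ref{thm:H1}, using Lemma \ref{lem:pt} with $q=2$. It is enough to identify the two normed spaces before completion.

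\subsection{The inclusion $\mathbb H^1_{L,\mol}\subset H^1_{L,S}\cap H^2$}
Molecules lie in the range of $L$. As $S$ is sublinear and bounded on $L^2$, we have $S(\sum u_n)\le\sum Su_n$ almost everywhere for any series converging in $L^2$. The inclusion therefore follows from the next estimate.

\begin{prop}
Every molecule $a$ satisfies $\|Sa\|_1\lesssim1$.
\end{prop}

\begin{proof}
If $u$ is supported in a ball $B'$ of radius $R$, then $A_{2,s}u$ is supported in $(1+s/R)B'$. By Cauchy--Schwarz and \eqref{Fub2},
\begin{equation}\label{L1}
\|A_{2,s}u\|_1\lesssim(1+s/R)^{\nu/2}\mu(B')^{1/2}\|u\|_2.
\end{equation}
Let $b$, $B$, $r$ be associated with $a$, and put $\tilde b=\rho(r)^{-K}b$. Both $a$ and $\tilde b$ have norm at most $2^{-i\varepsilon}\mu(2^iB)^{-1/2}$ in $L^2(C_i(B))$. Write $S\le S_0+S_\infty$, where $S_0$ and $S_\infty$ are the parts $t\le r$ and $t>r$ of $S$. Fix $N>\beta_1K$, and recall that $\beta_1K>\nu/2$.

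We have $Q_ta=(\rho(r)/\rho(t))^KQ_t^{(K+1)}\tilde b$. Lemma \ref{lem:pt}, \eqref{rho} and Minkowski's inequality give
\begin{align*}
S_\infty a&\lesssim\int_r^\infty\Big(\int_r^s\Big(\frac rt\Big)^{2\beta_1K}\Big(\frac ts\Big)^{2N}\frac{dt}t\Big)^{1/2}A_{2,s}\tilde b\,\frac{ds}s
\lesssim\int_r^\infty\Big(\frac rs\Big)^{\beta_1K}A_{2,s}\tilde b\,\frac{ds}s.
\end{align*}
Summing \eqref{L1} over the annuli gives $\|A_{2,s}\tilde b\|_1\lesssim(s/r)^{\nu/2}$ for $s\ge r$. Hence $\|S_\infty a\|_1\lesssim1$.

Next let $u=a\one_{C_i(B)}$, and let $R$ be the radius of $B'=2^{i+1}B$. The $L^2$ bound gives $\|S_0u\|_{L^1(2B')}\lesssim\mu(B')^{1/2}\|u\|_2\lesssim2^{-i\varepsilon}$. Outside $2B'$ we have $A_{2,s}u=0$ for $s\le R$, so there Lemma \ref{lem:pt} gives
\[
S_0u\lesssim\int_R^\infty\Big(\frac Rs\Big)^NA_{2,s}u\,\frac{ds}s.
\]
By \eqref{L1}, the right side has $L^1$ norm $\lesssim2^{-i\varepsilon}$. It remains to sum over $i$.
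\end{proof}

\subsection{The inclusion $H^1_{L,S}\cap H^2\subset\mathbb H^1_{L,\mol}$}
This direction follows the scheme of \cite{AMR08,HLMMY11,Ch}. Its first step is the tent space decomposition of \cite{CMS85,Ru07}, which we prove in the form needed.

\begin{prop}
If $f\in H^2(M)$ and $Sf\in L^1$, then $\|f\|_{\mathbb H^1_{L,\mol}}\lesssim\|Sf\|_1$.
\end{prop}

\begin{proof}
Let $\cH=L^2(M\times(0,\infty),d\mu\,dt/t)$ and $F(y,t)=Q_tf(y)$. We first cut $F$ into disjointly supported pieces $F_\ell$, each supported in $B_\ell\times(0,r_\ell]$ for a ball $B_\ell$ of radius $r_\ell$, so that
\begin{equation}\label{tent}
\sum_\ell\mu(B_\ell)^{1/2}\|F_\ell\|_{\cH}\lesssim\|Sf\|_1.
\end{equation}
For $n\in\mathbb Z$ put
\[
X_n=\{Sf>2^n\},\quad O_n=\{\cM\one_{X_n}>\tfrac12\},\quad T_n=\{(y,t):A_{1,t}\one_{X_n}(y)>\tfrac12\}.
\]
By \eqref{Fub}, $\int_X(Sf)^2d\mu\simeq\iint|F|^2A_{1,t}\one_X\,d\mu\,dt/t$ for measurable $X$. Taking $X=\{Sf=0\}$ shows that $F=0$ almost everywhere outside $\bigcup T_n$. Also $\bigcap T_n=\emptyset$, because $\mu(X_n)\to0$. Thus $F=\sum_nF^n$ with $F^n=F\one_{T_n\setminus T_{n+1}}$. For $(y,t)\in T_n$ we have $B(y,t)\subset O_n$, so taking $X=O_n\setminus X_{n+1}$ gives $\|F^n\|_{\cH}\lesssim2^n\mu(O_n)^{1/2}$. Since $\sum2^n\mu(O_n)\lesssim\sum2^n\mu(X_n)\lesssim\|Sf\|_1$, it suffices to cut each $F^n$ so that its contribution to \eqref{tent} is $\lesssim\mu(O_n)^{1/2}\|F^n\|_{\cH}$.

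Suppose $O_n\ne M$ and let $\delta=d(\cdot,M\setminus O_n)$, so that $t\le\delta(y)$ on $T_n$. Cover each layer $\{2^m\le\delta<2^{m+1}\}$ by the balls of radius $2^{m+1}$ centred at a maximal $2^{m-1}$-separated subset of it. The concentric balls of radius $2^{m-2}$ are disjoint and lie in $\{2^{m-1}<\delta<2^{m+2}\}$. Hence the sum of the measures of all the balls is $\lesssim\mu(O_n)$. Cut $F^n$ in the variable $y$, using a partition of each layer subordinate to its balls, and apply Cauchy--Schwarz. If instead $O_n=M$, then $\mu(M)<\infty$ and $M$ is bounded. In this case all the balls are $M$, and we cut $F^n$ at heights $\operatorname{diam}M<r_1<r_2<\cdots\to\infty$ with $\|F^n\one_{\{t>r_i\}}\|_{\cH}\le2^{-i}\|F^n\|_{\cH}$. This proves \eqref{tent}.

By \eqref{spec}, the formula
\[
\ip{\pi G}g=c_K^{-1}\int_0^\infty\ip{G(\cdot,t)}{Q_t^{(K)}g}\,\frac{d\rho(t)}{\rho(t)}
\]
defines a bounded operator $\pi:\cH\to L^2$, and $f=\pi F=\sum_\ell\pi F_\ell$ in $L^2$. It remains to show that, for $G$ supported in $B\times(0,r]$ with $r$ the radius of $B$, the function $\pi G$ is $C\mu(B)^{1/2}\|G\|_{\cH}$ times a molecule.

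Let $b=c_K^{-1}\int_0^r\rho(t)^{K-1}P_tG(\cdot,t)\,d\rho(t)$. For $0\le k\le K$ and $g\in\mathcal D(L^k)$,
\begin{equation}\label{syn}
\ip b{(\rho(r)L)^kg}=\frac{\rho(r)^K}{c_K}\int_0^r\Big(\frac{\rho(t)}{\rho(r)}\Big)^{K-k}\ip{G(\cdot,t)}{Q_t^{(k)}g}\,\frac{d\rho(t)}{\rho(t)}.
\end{equation}
For every $g\in L^2$, the right side is $\lesssim\rho(r)^K\|G\|_{\cH}\|g\|_2$ in modulus: use \eqref{spec} if $k\ge1$, and $\|P_t\|_{2\to2}\le1$ if $k=0$. So $b\in\mathcal D(L^K)$, $L^Kb=\pi G$, and the right side of \eqref{syn} equals $\ip{(\rho(r)L)^kb}g$ for all $g\in L^2$. If $g$ is supported in $C_i(B)$ with $i\ge2$, then $A_{2,s}g=0$ on $2B$ for $s\le2^{i-1}r$. For $t\le r$, \eqref{Fub2} and Lemma \ref{lem:pt} give
\[
\|Q_t^{(k)}g\|_{L^2(B)}\lesssim\|A_{2,t}Q_t^{(k)}g\|_{L^2(2B)}\lesssim\Big(\frac t{2^ir}\Big)^N\|g\|_2.
\]
Consequently $\|(\rho(r)L)^kb\|_{L^2(C_i(B))}\lesssim\rho(r)^K2^{-iN}\|G\|_{\cH}$ for all $i\ge1$. Take $N=\varepsilon+\nu/2$ and use \eqref{D}.
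\end{proof}

\section{Hardy spaces versus Lebesgue spaces}

In this section we assume \eqref{D} and \eqref{DG} with $q=p_0\in[1,2)$. Lemma \ref{lem:pt} is used with $N=1$. Note that $(t/s)\,ds/s$ is a probability measure on $(t,\infty)$.

\subsection{The weak type estimate}

\begin{prop}\label{prop:weak}
For $f\in L^q\cap L^2$ and $\lambda>0$, we have $\mu(\{Sf>\lambda\})\lesssim\lambda^{-q}\|f\|_q^q$.
\end{prop}

\begin{proof}
The set $E=\{\cM_qf\le\lambda\}$ is closed, and $\mu(M\setminus E)\lesssim\lambda^{-q}\|f\|_q^q$. We may assume $E\ne\emptyset$. By Chebyshev's inequality, it suffices to prove
\begin{equation}\label{goal}
\int_E(Sf)^2\,d\mu\lesssim\lambda^{2-q}\|f\|_q^q.
\end{equation}
Let $\delta=d(\cdot,E)$. If $\delta(x)<8s$, then $B(x,8s)$ meets $E$. Hence
\begin{equation}\label{avg}
A_{q,s}f(x)\lesssim\lambda\qquad\text{whenever }\delta(x)<8s.
\end{equation}
For $n\in\mathbb Z$ put $f_n=f\one_{\{\delta\le2^{n+2}\}}$. For $2^n\le t<2^{n+1}$ put $g_t=f_n$ and $h_t=f-f_n$. By \eqref{Fub2}, the left side of \eqref{goal} is $\lesssim J_1+J_2$, where
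\[
J_1=\int_0^\infty\|Q_tg_t\|_2^2\,\frac{dt}t,\qquad
J_2=\int_0^\infty\!\!\int_E(A_{2,t}Q_th_t)^2\,d\mu\,\frac{dt}t.
\]

\emph{Estimate of $J_1$.} Since $0\le Q_t\le I$ as operators on $L^2$, and $t\rho'(t)\ge\rho(t)$,
\[
\|Q_tu\|_2^2\le\ip{Q_tu}u\le-t\frac d{dt}\ip{P_tu}u\qquad(t\ne1).
\]
Let $e_n(u)=\ip{P_{2^n}u}u$, so that $0\le e_n(u)\le\|u\|_2^2$. Integrating and summing by parts, we get, for $m<m'$,
\begin{align*}
\int_{2^m}^{2^{m'+1}}\|Q_tg_t\|_2^2\,\frac{dt}t
&\le\sum_{n=m}^{m'}\big(e_n(f_n)-e_{n+1}(f_n)\big)\\
&\le\|f_m\|_2^2+\sum_{n=m+1}^{m'}\big(e_n(f_n)-e_n(f_{n-1})\big).
\end{align*}
With $d_n=f_n-f_{n-1}$, the last summand equals $2\operatorname{Re}\ip{P_{2^n}f_n}{d_n}-e_n(d_n)$. Also $f_m\to f\one_E$ in $L^2$ as $m\to-\infty$. Therefore
\begin{equation}\label{abel}
J_1\le\int_E|f|^2\,d\mu+2\sum_{n\in\mathbb Z}|\ip{P_{2^n}f_n}{d_n}|.
\end{equation}
The function $d_n$ is supported in $\{2^{n+1}<\delta\le2^{n+2}\}$, so $A_{q,2^n}d_n$ vanishes outside $D_n=\{2^n<\delta<2^{n+3}\}$. On $D_n$, \eqref{avg} holds for all $s\ge2^n$. By \eqref{Fub2}, H\"older's inequality on balls and Lemma \ref{lem:pt},
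\[
|\ip{P_{2^n}f_n}{d_n}|\lesssim\int_{D_n}\big(A_{q',2^n}P_{2^n}f_n\big)\big(A_{q,2^n}d_n\big)\,d\mu\lesssim\lambda^2\mu(D_n).
\]
The sets $D_n$ lie in $M\setminus E$ and overlap at most three times, and $|f|\le\lambda$ almost everywhere on $E$. So \eqref{abel} gives
\[
J_1\lesssim\lambda^{2-q}\|f\|_q^q+\lambda^2\mu(M\setminus E)\lesssim\lambda^{2-q}\|f\|_q^q.
\]

\emph{Estimate of $J_2$.} Let $x\in E$. We have $h_t=0$ where $\delta\le t$, and $\delta<s$ on $B(x,s)$. Thus
\[
A_{q,s}h_t(x)\le A_{q,s}(f\one_{\{t<\delta<s\}})(x)\le\lambda.
\]
Lemma \ref{lem:pt} and Jensen's inequality give
\[
\big(A_{2,t}Q_th_t(x)\big)^2\lesssim\lambda^{2-q}\int_t^\infty\frac ts\,\big(A_{q,s}(f\one_{\{t<\delta<s\}})(x)\big)^q\,\frac{ds}s.
\]
We integrate in $x$ using \eqref{Fub2}, and then in $t$:
\[
J_2\lesssim\lambda^{2-q}\int_{M\setminus E}|f(y)|^q\int_0^{\delta(y)}\!\!\int_{\delta(y)}^\infty\frac{ds}{s^2}\,dt\,d\mu(y)\le\lambda^{2-q}\|f\|_q^q.
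\]
This proves \eqref{goal}.
\end{proof}

\subsection{A weighted estimate for $p>2$}

\begin{prop}\label{prop:wt}
For $f\in L^2$ and $w\ge0$, we have
\[
\int_M(Sf)^2w\,d\mu\lesssim\int_M(\cM_qf)^2\,\cM w\,d\mu.
\]
\end{prop}

\begin{proof}
By \eqref{Fub}, the left side is $\lesssim\iint|Q_tf|^2A_{1,2t}w\,d\mu\,dt/t$. For $\sigma>0$ let $O=\{\cM w>\sigma\}$ and $\delta=d(\cdot,M\setminus O)$, with $\delta=\infty$ if $O=M$. If $A_{1,2t}w(y)>\sigma$, then $B(y,2t)\subset O$, that is, $\delta(y)\ge2t$. It is therefore enough to prove
\begin{equation}\label{Carl}
\int_0^\infty\!\!\int_{\{\delta\ge2t\}}|Q_tf|^2\,d\mu\,\frac{dt}t\lesssim\int_O(\cM_qf)^2\,d\mu
\end{equation}
and to integrate in $\sigma$. The contribution of $f\one_O$ is controlled by \eqref{spec}. For $v=f\one_{M\setminus O}$ we have $A_{q,s}v(x)=0$ when $s\le\delta(x)$. So Lemma \ref{lem:pt} gives $A_{2,t}Q_tv\lesssim(t/\delta)\cM_qf$ on $O$. By \eqref{Fub2}, the contribution of $v$ is
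\[
\lesssim\int_0^\infty\!\!\int_{\{\delta>t\}}\Big(\frac t\delta\Big)^2(\cM_qf)^2\,d\mu\,\frac{dt}t\le\frac12\int_O(\cM_qf)^2\,d\mu.\qedhere
\]
\end{proof}

\subsection{Equality of $H^p_{L,S}(M)$ and $L^p(M)$ for $p_0<p<p_0'$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first claim that
\begin{equation}\label{upper}
\|Sf\|_p\lesssim\|f\|_p,\qquad f\in L^2\cap L^p,\quad q<p<\infty.
\end{equation}
For $p\le2$ this follows from Proposition \ref{prop:weak} and the $L^2$ bound, by Marcinkiewicz interpolation. For $p>2$, apply Proposition \ref{prop:wt} to all $w\ge0$ in the unit ball of $L^{(p/2)'}$. H\"older's inequality and the maximal theorem give $\|Sf\|_p^2\lesssim\|\cM_qf\|_p^2\lesssim\|f\|_p^2$.

Next, $L$ is injective. If $Lf=0$, then $f=P_tf$. Since $A_{q,s}f(x)\le V(x,t)^{-1/2}\|f\|_2$ for $s\ge t$, Lemma \ref{lem:pt} gives
\[
\|f\|_{L^{q'}(B(x,t))}\lesssim V(x,t)^{\frac1{q'}-\frac12}\|f\|_2.
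\]
The right side tends to $0$ as $t\to\infty$, because $q'>2$ and $\mu(M)=\infty$. So $f=0$, and $H^2(M)=L^2(M)$.

Finally let $q<p<q'$, $f\in L^2$ and $g\in L^2\cap L^{p'}$. By \eqref{spec}, \eqref{Fub2}, Cauchy--Schwarz, and \eqref{upper} with exponent $p'>q$,
\[
|\ip fg|\lesssim\int_0^\infty\!\!\int_M(A_{2,t}Q_tf)(A_{2,t}Q_tg)\,d\mu\,\frac{dt}t
\le\int_MSf\,Sg\,d\mu\lesssim\|Sf\|_p\|g\|_{p'}.
\]
Hence $\|f\|_p\lesssim\|Sf\|_p$. Together with \eqref{upper}, this shows that
\[
\{f\in H^2(M):Sf\in L^p\}=L^2\cap L^p,
\]
and that $\|Sf\|_p\simeq\|f\|_p$ on this space. Its completion is $L^p(M)$.
\end{proof}

\begin{rem}
Non-compactness was used only to show that $L$ is injective. Without it, the same proof gives $\|Sf\|_p\simeq\|f\|_p$ for $f\in H^2(M)$ and $p_0<p<p_0'$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Au07} P.~Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\mathbb R^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007), no.~871.

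\bibitem{AHM12} P.~Auscher, S.~Hofmann and J.~M.~Martell, \emph{Vertical versus conical square functions}, Trans. Amer. Math. Soc. 364 (2012), 5469--5489.

\bibitem{AMR08} P.~Auscher, A.~McIntosh and E.~Russ, \emph{Hardy spaces of differential forms on Riemannian manifolds}, J. Geom. Anal. 18 (2008), 192--248.

\bibitem{BK03} S.~Blunck and P.~C.~Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat. Iberoamericana 19 (2003), 919--942.

\bibitem{Bu73} D.~L.~Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{CWW85} S.-Y.~A.~Chang, J.~M.~Wilson and T.~H.~Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985), 217--246.

\bibitem{CW87} S.~Chanillo and R.~L.~Wheeden, \emph{Some weighted norm inequalities for the area integral}, Indiana Univ. Math. J. 36 (1987), 277--294.

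\bibitem{Ch} L.~Chen, \emph{Hardy spaces on metric measure spaces with generalized sub-Gaussian heat kernel estimates}, arXiv:1603.05379.

\bibitem{CMS85} R.~R.~Coifman, Y.~Meyer and E.~M.~Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{DM99} X.~T.~Duong and A.~McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana 15 (1999), 233--265.

\bibitem{FS72} C.~Fefferman and E.~M.~Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{GY11} R.~Gong and L.~Yan, \emph{Weighted $L^p$ estimates for the area integral associated to self-adjoint operators}, arXiv:1109.1662.

\bibitem{HH26} X.~Han and X.~Huo, \emph{Endpoint estimates for certain singular integrals with non-smooth kernels}, arXiv:2604.07819.

\bibitem{He01} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

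\bibitem{HLMMY11} S.~Hofmann, G.~Lu, D.~Mitrea, M.~Mitrea and L.~Yan, \emph{Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates}, Mem. Amer. Math. Soc. 214 (2011), no.~1007.

\bibitem{KU15} P.~C.~Kunstmann and M.~Uhl, \emph{Spectral multiplier theorems of H\"ormander type on Hardy and Lebesgue spaces}, J. Operator Theory 73 (2015), 27--69.

\bibitem{LLL26} B.~Li, J.~Li and J.~Li, \emph{A geometry-independent endpoint estimate for the Littlewood--Paley $g$-function generated by the Poisson semigroup}, arXiv:2610.21847.

\bibitem{OSS26} Y.~Ouyang, D.~Spector and C.~B.~Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$}, arXiv:2608.18068.

\bibitem{Ru07} E.~Russ, \emph{The atomic decomposition for tent spaces on spaces of homogeneous type}, Proc. Centre Math. Appl. Austral. Nat. Univ. 42 (2007), 125--135.

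\end{thebibliography}

\end{document}
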